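# Loop spaces of gyrations and connected sums: when localization can be removed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Theriault decomposed the loop spaces of twisted gyrations, and of connected sums with projective spaces, after inverting certain primes. We find the exact obstruction to these decompositions. It vanishes whenever $\pi_1M\neq1$ or $b_2(M)\neq0$, so the decompositions then hold integrally. For such complexes we also decompose the loop space of an arbitrary connected sum. The obstruction does not always vanish: there is a closed smooth $70$-manifold $M$ for which the decomposition of $\Omega(M\#\mathbb CP^{35})$ is false at the prime $2$.

## 1. Introduction

Throughout, $M$ is a connected finite Poincaré duality complex of dimension $n\ge3$ with a single $n$-cell. Duality is with local coefficients. Put $S=S^{n-1}$, with base point $e$. Let $X=\overline M$ be the $(n-1)$-skeleton and let $f\colon S\to X$ be the attaching map of the top cell. Define $H=H_M$ by the homotopy fibration
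$$H\xrightarrow{\ j\ }S\xrightarrow{\ f\ }X .$$

Let $k\ge2$ and let $\tau\colon S^{k-1}\to SO(n)$ be a based map. We assume that $\tau$ takes values in the stabilizer $SO(n-1)$ of $e$. Up to homotopy this is automatic when $k\le n-1$. The *gyration* $\mathcal G^\tau(M)$ is the homotopy pushout of
$$X\times S^{k-1}\xleftarrow{\ f\times1\ }S\times S^{k-1}\xrightarrow{\ (a,t)\mapsto\tau(t)a\ }S .$$
The definition in [HT] gives this pushout with $\tau^{-1}$ in place of $\tau$. The homotopy type is the same, because $\tau^{-1}$ is homotopic to $\tau$ composed with a reflection of $S^{k-1}$.

We study the decomposition
$$\Omega\mathcal G^\tau(M)\simeq\Omega\overline M\times\Omega\Sigma^kH. \tag{$*$}$$

### Previous results

Extending [HT1, HT2], Huang and Theriault [HT, Theorem 1.1] prove $(*)$ for trivial $\tau$. For $n\geq k+2$ and general $\tau$, they obtain it after inverting primes so as to kill $J(\tau)$. They deduce [HT, Theorem 1.4] that
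$$\Omega(M\#\mathbb FP^r)\simeq S^{k-1}\times\Omega\overline M\times\Omega\Sigma^kH,\qquad k=\dim_{\mathbb R}\mathbb F,\quad r\ge2. \tag{$**$}$$
For $\mathbb F=\mathbb C$ they invert $2$ when $r$ is odd. For $\mathbb F=\mathbb H$ they invert the primes dividing $24/\gcd(r,24)$.

This method first untwists the gyration, whose homotopy type can depend on $\tau$ [CT1]. The recent extension to other sphere fibrations by Chenery and Theriault [CT2] also removes the twist by localizing.

An integral decomposition of $\Omega(M\#N)$ is known when $f$ is *inert*, meaning that $\Omega X\to\Omega M$ has a right homotopy inverse [Th, Theorem 1.4], [Hu, Theorem 10.6]. Inertness fails for projective spaces and lens spaces, for example. In many other cases it is known only locally [BCHST].

### New results

Define
$$\Theta_\tau\colon H\times S^{k-1}\longrightarrow X,\qquad \Theta_\tau(h,t)=f\big(\tau(t)\,j(h)\big).$$

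**Theorem A (exact criterion).**

1. The map $\Omega\overline M\to\Omega\mathcal G^\tau(M)$ has a left homotopy inverse if and only if $\Theta_\tau$ is null homotopic. In that case $(*)$ holds integrally.
2. Let $M$ be simply connected and let $p$ be a prime. The two sides of $(*)$ have homotopy equivalent $p$-completions if and only if $\Theta_\tau$ becomes null homotopic in $X^\wedge_p$. If the completions are inequivalent, they remain so after both sides are multiplied by $S^{k-1}$.

Call $M$ *split* if $j$ is null homotopic.

**Theorem B (integral decompositions).**

1. $M$ is split if $\pi_1M\ne1$, or $H^2(M;\mathbb Q)\ne0$, or $f$ is inert.
2. If $M$ is split, then $(*)$ holds integrally for every $k$ and $\tau$ as above.
3. If $M$ and $N$ are split and have the same dimension, then
$$\Omega(M\#N)\simeq\Omega\overline M\times H_N\times\Omega(H_M*H_N).$$
In particular, for split $M$, $(**)$ holds integrally for $\mathbb CP^r$ and $\mathbb HP^r$ with any $r\geq2$, and for $\mathbb OP^2$.

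Thus no localization is needed for any non-simply-connected $M$. Nor is it needed for the blow-up at a point of any closed symplectic manifold of dimension at least $4$. However, some hypothesis on $M$ is necessary.

**Theorem C (counterexamples).**

1. Let $M=\{(x,y)\in\mathbb O^5\times\mathbb O^5:|x|=|y|=1,\ y\perp\mathbb Ox\}$, a closed smooth $70$-manifold. Then $(**)$ is false for $M\#\mathbb CP^{35}$, and $(*)$ is false for $k=2$ and nontrivial $\tau$.
2. There is a simply connected $140$-dimensional Poincaré duality complex $M$ such that $(**)$ is false for $M\#\mathbb HP^{35}$, and $(*)$ is false for $k=4$ and every odd $\tau\in\pi_3SO(140)=\mathbb Z$.

In each case the two sides are not homotopy equivalent after $2$-completion.

We do not decide whether the prime $3$ must sometimes be inverted for $\mathbb HP^r$.

Finally, we answer the question raised after [HT, Proposition 1.8].

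**Corollary D.** Let $M$ and $N$ be closed orientable $4$-manifolds with free fundamental groups and $H_*(\overline M)\cong H_*(\overline N)$. Then $\Omega(M\#\mathbb CP^2)\simeq\Omega(N\#\mathbb CP^2)$.

## 2. Loop spaces of two kinds of pushout

Spaces have CW homotopy type, and "null" means null homotopic. We use Mather's two cube theorems [Ma] in the following form.

* **(M1)** Suppose that a map from the span $E_1\leftarrow W\to E_2$ to the span $X\leftarrow B\to Y$ consists of two homotopy pullback squares. Let $E\to P$ be the induced map of homotopy pushouts. Then $E_1$ is the homotopy pullback of $X\to P\leftarrow E$.
* **(M2)** Pulling back a fibration over a homotopy pushout to the four corners gives a homotopy pushout.

**Lemma 2.1.** Let $P$ be the homotopy pushout of connected spaces $X\leftarrow B\to Y$. Let $u\colon U\to B$ and $v\colon V\to B$ be the homotopy fibres of the maps to $X$ and to $Y$.

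(a) If $u$ and $v$ are null, then $\Omega P\simeq\Omega X\times V\times\Omega(U*V)$.

(b) If there is a homotopy equivalence $\phi\colon U\to V$ with $v\phi\simeq u$, then $\Omega P\simeq\Omega X\times\Omega\Sigma U$.

In both cases $\Omega X\to\Omega P$ has a left homotopy inverse.

*Proof.* Suppose we have a span $E_1\leftarrow W\to E_2$ with contractible homotopy pushout, and maps $W\to U$ and $W\to V$, such that

* $W\to U\times E_1$ and $W\to V\times E_2$ are equivalences;
* the two composites $W\to B$ are homotopic.

Map $E_1$ to $X$ and $E_2$ to $Y$ by constant maps. Their homotopy pullbacks to $B$ are $U\times E_1$ and $V\times E_2$, so (M1) applies. It shows that $E_1\to X\to P$ is a homotopy fibration whose first map is constant. The homotopy fibre of that map is therefore $\Omega P\simeq\Omega X\times E_1$, with $\Omega X$ included as a factor. It remains to construct the span.

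For (a), write $U*V$ as the homotopy pushout of $V\leftarrow U\times V\to U$. Pull back its path fibration to obtain $E_1\leftarrow W\to E_2$. By (M2) the homotopy pushout is contractible. By construction $W\simeq U\times E_1$ and $W\simeq V\times E_2$. Both composites to $B$ are null. Finally $E_1\simeq V\times\Omega(U*V)$, because $V\to U*V$ is null.

For (b), pull back the path fibration of $\Sigma U$ to the span $*\leftarrow U\to *$. Then $E_i\simeq\Omega\Sigma U$, and $W\to U\times E_i$ is an equivalence for $i=1,2$. Take $W\to V$ to be the composite of $W\to U$ with $\phi$. ∎

## 3. Proof of Theorem A(1)

Replace $X$ by a mapping cylinder, so that $f$ is the inclusion of a subcomplex. Write $S^{k-1}=D/\partial D$ with $D=D^{k-1}$, and put
$$B=X\times\partial D\ \cup\ S\times D\ \subset\ X\times D .$$
Let $r_0\colon B\to X$ be the projection. Let $r_1\colon B\to X$ be the projection on $X\times\partial D$, and $(a,t)\mapsto\tau(t)a$ on $S\times D$. Then $\mathcal G^\tau(M)\simeq X\cup_{r_1}(X\times D)$. Hence $G=\mathcal G^\tau(M)$ is the homotopy pushout of
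$$X\xleftarrow{\ r_0\ }B\xrightarrow{\ r_1\ }X. \tag{3.1}$$
The space $B$ is connected, and a point of $\partial D$ gives a common section $s$ of $r_0$ and $r_1$. In particular the two maps $X\to G$ are homotopic.

Let $u\colon F\to B$ be the homotopy fibre of $r_0$, and set $o=r_1u\colon F\to X$.

**Lemma 3.1.** There is an equivalence $F\simeq H\wedge S^{k-1}$ under which $\Theta_\tau$ is the composite of $o$ with the quotient map $H\times S^{k-1}\to H\wedge S^{k-1}$. For any map $g$ out of $X$, the composite $go$ is null if and only if $g\Theta_\tau$ is null.

*Proof.* Let $PX$ be the based path space, so that $H\subset PX$ consists of the paths ending in $S$. Then $F=PX\times\partial D\cup H\times D$. Write $H\rtimes S^{k-1}=(H\times S^{k-1})/(*\times S^{k-1})$, and consider the quotient maps
$$F\longrightarrow PX\cup_H(H\rtimes S^{k-1})\longrightarrow H\wedge S^{k-1}.$$
The second map and the composite each collapse a contractible subspace, so both maps are equivalences. Since $\tau(t)e=e$, the map $o$ descends to the middle space. Its pullback from there to $H\times S^{k-1}$ is $\Theta_\tau$.

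If $go$ is null, then so is $g\Theta_\tau$. Conversely, if $g\Theta_\tau$ is null, then $go$ factors through the connecting map $H\wedge S^{k-1}\to\Sigma(H\vee S^{k-1})$. That map is null, because $\Sigma(H\vee S^{k-1})\to\Sigma(H\times S^{k-1})$ has a left homotopy inverse. ∎

Suppose that $\Theta_\tau$ is null. Then $o$ is null, so $u$ lifts to a map $\phi\colon F\to V$, where $V$ is the homotopy fibre of $r_1$. Because of the section $s$, both fibres are connected, and on homotopy groups $\phi$ is the inclusion
$$\ker (r_0)_*\subset\ker (r_1)_*.$$
Both kernels are normal complements to $s_*\pi_*X$ in $\pi_*B$, so they are equal. Thus $\phi$ is an equivalence. Lemma 2.1(b) gives the left inverse and
$$\Omega G\simeq\Omega X\times\Omega\Sigma F\simeq\Omega X\times\Omega\Sigma^kH .$$

Conversely, suppose that $\Omega X\to\Omega G$ has a left homotopy inverse. By (3.1), the composite of $o$ with $X\to G$ is null. Since $F$ is a suspension, taking adjoints shows that $o$ is null. Hence $\Theta_\tau$ is null. ∎

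## 4. Proofs of Theorem B and Corollary D

### Part (1)

**The case $\pi=\pi_1M\ne1$.** Let $\widetilde X\subset\widetilde M$ be the universal covers. Choose a lift $\tilde f\colon S\to\widetilde X$, which attaches an $n$-cell $\epsilon$ of $\widetilde M$.

Suppose that the cellular boundary $\partial\epsilon$ is divisible by a prime $p$. Then all translates of $\epsilon$ are mod $p$ cycles, so $H_n(\widetilde M;\mathbb F_p)\cong\mathbb F_p[\pi]$. By Poincaré duality this group is $H^0(M;\mathbb F_p[\pi])$, with coefficients twisted by the orientation character. That group has dimension at most one, which contradicts $\pi\neq1$.

So $\partial\epsilon$ is primitive in the free abelian group $C_{n-1}(\widetilde X)$, and some integral cochain takes the value $1$ on it. This cochain defines a map
$$\widetilde X\to\widetilde X/\widetilde X^{(n-2)}\to S$$
that is a left homotopy inverse to $\tilde f$. Each component of $H$ is a homotopy fibre of $\tilde f$. Hence $\tilde fj$ is null, and so $j$ is null.

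**A reduction.** Now let $M$ be simply connected. It suffices to find a left homotopy inverse $r$ of $\Omega f$. Indeed, let $\partial\colon\Omega X\to H$ be the connecting map. Then $(r,\partial)\colon\Omega X\to\Omega S\times H$ is an isomorphism on homotopy groups. So $\partial$ has a right homotopy inverse, and $j\partial\simeq *$ gives $j\simeq *$.

In the two remaining cases we factor $f$ as $S\xrightarrow{\tilde f}E_0\to X$, where both $\tilde f$ and $\Omega E_0\to\Omega X$ have left homotopy inverses.

**The case $H^2(M;\mathbb Q)\ne0$.** Here $n\geq4$. We use a circle bundle, as in [Du, CT2]. Choose $x\in H^2(M;\mathbb Z)$ mapping $\pi_2M=H_2(M)$ onto $\mathbb Z$. Let $E\to M$ be the circle bundle with Euler class $x$, and let $E_0$ be its restriction to $X$. The map $\Omega X\to S^1$ has a right homotopy inverse, so $\Omega E_0\to\Omega X$ has a left homotopy inverse.

By duality, multiplication by $x$ maps $H^{n-2}(M)$ onto $H^n(M)$, and $H^{n-1}(M)=0$. The Gysin sequence gives $H^n(E)=0$, so $H^{n-1}(E_0)\to H^n(E,E_0)$ is onto. A section over the top cell gives a map $(D^n,S)\to(E,E_0)$ that is an isomorphism on $H^n$. Its restriction $\tilde f\colon S\to E_0$ is therefore onto on $H^{n-1}$.

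Duality also shows that $H_{n-1}(X)=0$ and that $H_{n-2}(X)$ is free. So $X$ is equivalent to a complex of dimension at most $n-2$, and $E_0$ to one of dimension at most $n-1$. By Hopf's theorem, every class in $H^{n-1}(E_0)$ is induced by a map to $S$. This gives a left homotopy inverse to $\tilde f$.

**The inert case.** Let $E_0$ be the homotopy fibre of $X\to M$. By inertness, $\Omega E_0\to\Omega X$ has a left homotopy inverse. By a theorem of Beben and Theriault [BT] (see [HT, Theorem 2.2] with $Z=M$), $E_0\simeq S\rtimes\Omega M$ and the inclusion of $S$ lifts $f$. The projection to $S$ is the required left inverse.

### Parts (2) and (3)

If $j$ is null, then $\Theta_\tau$ is homotopic to $(h,t)\mapsto f(\tau(t)e)=f(e)$. Theorem A(1) gives part (2).

For either choice of orientations, $M\#N$ is the homotopy pushout of $\overline M\leftarrow S\to\overline N$. Lemma 2.1(a) gives the formula in part (3). For $N=\mathbb FP^r$ the attaching map is the Hopf fibration. Its fibre inclusion $S^{k-1}\to S^{kr-1}$ is null, so $N$ is split. Since $H*S^{k-1}\simeq\Sigma^kH$, we obtain $(**)$. ∎

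### Proof of Corollary D

As in the proof of [HT, Proposition 1.8], $\overline M$ and $\overline N$ are equivalent to the same finite wedge of spheres $X$. If $X$ is contractible, both connected sums are equivalent to $\mathbb CP^2$. Otherwise $M$ and $N$ are split by Theorem B(1). By $(**)$ it suffices to show that $X$ determines $\Omega\Sigma^2H$.

Since $j$ is null, $\Omega X\simeq\Omega S^3\times H$. The universal cover of $X$ is a wedge of spheres, so $\Sigma^2\Omega X$ is a countable wedge of spheres by the James splitting. Its simply connected retract $\Sigma^2H$ has free homology and surjective Hurewicz map, so it too is a countable wedge of spheres.

If $X$ is simply connected, all Betti numbers are finite, and $\Omega X\simeq\Omega S^3\times H$ determines those of $H$. Otherwise $H$ has infinitely many components, so $\Sigma^2H$ contains infinitely many $2$-spheres. By the Hilton–Milnor theorem, $\Omega\Sigma^2H$ is then the weak product of countably infinitely many copies of $\Omega S^i$ for each $i\ge2$. ∎

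## 5. Proof of Theorem A(2)

Write $\widehat Y$ for the $p$-completion of $Y$. We use the following standard facts [BK, Su].

* On simply connected spaces, completion preserves homotopy fibrations and mod $p$ homology. In finite type it tensors homotopy groups with $\mathbb Z_p$.
* Mod $p$ homology equivalences induce bijections on $[-,\widehat X]$.
* A map from a CW complex to $\widehat X$ that is null on every finite subcomplex is null.

The spaces $X$, $B$, $F$ and $G$ of Section 3 are now simply connected and of finite type.

Suppose that $\Theta_\tau$ is null in $\widehat X$. By Lemma 3.1, $\hat o$ is null. The argument of Section 3 applies to the completion of (3.1). It gives $\Omega P\simeq\Omega\widehat X\times\Omega\Sigma\widehat F$, where $P$ is the homotopy pushout of the completed span. The maps $G\to P$ and $\Sigma F\to\Sigma\widehat F$ are mod $p$ homology equivalences. Completing again gives $(*)$ at $p$.

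For the converse, suppose that $\Theta_\tau$ is essential in $\widehat X$. We distinguish the two sides of $(*)$ by counting maps from a finite complex. Since $X$ is not contractible, $n\geq4$. Since $M$ is not split, Theorem B(1) shows that $\pi_2X=\pi_2M$ is finite.

Let $z\colon Z\to X$ be the homotopy fibre of $X\to G$. By (3.1), $o$ factors as $F\to Z\xrightarrow{z}X$. By the Blakers–Massey theorem, $F\to Z$ is $3$-connected. Hence $Z$ is simply connected, and $\pi_2Z\cong\pi_2(\Sigma^{k-1}H)$ is finite. Moreover $z$ is zero on $\pi_2$, because $\Theta_\tau$ factors through $S$ and so $o$ is zero on second homology.

Give $Z$ a CW structure with finite skeleta and trivial $1$-skeleton. The map $Z\to\widehat X$ is essential by Lemma 3.1. Let $d$ be least such that it is essential on $K=Z^{(d)}$. Then $d\geq3$.

**Step 1.** *There is a finite complex $L$ of dimension at most $d$, with finite reduced homology, and a map $L\to Z$ that is essential in $\widehat X$.*

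Let $K'$ be the homotopy fibre of the rationalization of $K$. It is simply connected, since $\pi_2K$ is finite, and its reduced homology groups are countable torsion groups. The map $K'\to K$ is a mod $\ell$ homology equivalence for every prime $\ell$. So $K'\to\widehat X$ is essential, and $H_i(K';\mathbb Z)=0$ for $i\ge d$.

Build $K'$ by a homology decomposition, attaching cones on Moore spaces. Model each Moore space by a telescope of finite Moore complexes for an increasing sequence of finite subgroups. By induction on the stages, each finite subcomplex lies in a finite simply connected subcomplex whose reduced homology is finite and vanishes in degrees $\geq d$. The map to $\widehat X$ is essential on one of these. That subcomplex is equivalent to a finite complex $L$ of dimension at most $d$.

**Step 2.** *We have $|[L,\widehat Z]|\le|[L,\Omega\widehat{\Sigma F}]|$.*

All the sets counted here and in Step 3 are finite, because $L$ has finite reduced homology and the homotopy groups of the targets are finitely generated $\mathbb Z_p$-modules.

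Pull back the path fibration of $G$ to (3.1). By (M2) we obtain a span
$$Z\xleftarrow{\ \rho\ }W\xrightarrow{\ \mu\ }Z$$
with contractible homotopy pushout. The section $s$ identifies the two copies of $Z$ and gives a common section of $\rho$ and $\mu$. As a fibration with section, $\rho$ is the pullback of $r_0$ along $z$.

Complete this span. Its homotopy pushout $T_0$ is mod $p$ acyclic. The map $\widehat{Z^{(d-1)}}\to\widehat Z$ is $(d-1)$-connected, so $\hat z$ is null on the $(d-1)$-skeleton $R$ of a CW model of $\widehat Z$. Hence $\hat\rho$ is trivial over $R$ as a fibration with section. This gives a map
$$W'=R\times\widehat F\ \cup\ \widehat Z\times *\longrightarrow\widehat W$$
over $\widehat Z$. Since $\widehat F$ is simply connected, both $\widehat W$ and $\widehat Z\times\widehat F$ are obtained from $W'$, up to homotopy, by attaching cells of dimension at least $d+2$.

Let $Q$ be the $d$-th Postnikov section of $\widehat Z$, constructed by attaching cells of dimension at least $d+2$. As $\pi_iQ=0$ for $i>d$, the composite $W'\to\widehat W\xrightarrow{\hat\mu}\widehat Z\to Q$ extends to a map
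$$\bar\mu\colon Q\times\widehat F\to Q.$$
Its restriction to $Q\times *$ is an equivalence. Let $T$ be the homotopy pushout of $\bar\mu$ and the projection $Q\times\widehat F\to Q$. By (M1) there is a homotopy fibration
$$Q\to T\to\Sigma\widehat F .$$

The homotopy pushout of $\widehat Z\leftarrow W'\to\widehat Z$ has $(d+1)$-connected maps to both $T_0$ and $T$. So the simply connected space $T$ has no reduced mod $p$ homology in degrees $\leq d$, and $\widehat T$ is $d$-connected. Completing the fibration shows that $\Omega\widehat{\Sigma F}\to Q$ is $d$-connected. Therefore $[L,\Omega\widehat{\Sigma F}]$ maps onto $[L,Q]=[L,\widehat Z]$.

**Step 3.** Consider the exact sequence
$$[L,\Omega\widehat X]\to[L,\Omega\widehat G]\to[L,\widehat Z]\to[L,\widehat X].$$
The nonempty fibres of the middle map are cosets of the image of the first map. By Step 1 the middle map is not onto. With Step 2 this gives
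$$|[L,\Omega\widehat G]|<|[L,\Omega\widehat X]|\cdot|[L,\widehat Z]|\le|[L,\Omega\widehat X\times\Omega\widehat{\Sigma F}]| .$$
So the two sides of $(*)$ have inequivalent completions. The strict inequality persists after multiplication by the finite number $|[L,\widehat{S^{k-1}}]|$. ∎

## 6. Proof of Theorem C

Let $m$ and $l$ be odd and let $k$ be even, with
$$k<l-m,\qquad 2l+k<3m-3. \tag{6.1}$$
Let $S^m\to M\xrightarrow{\pi}S^l$ be a homotopy fibration and put $n=m+l$. Then $M$ has the cohomology ring of $S^m\times S^l$, and $X=S^m\cup_\beta e^l$ for a stable class $\beta\in\pi^s_{l-m-1}$. In particular $X=\Sigma Y$ with $Y=S^{m-1}\cup_\beta e^{l-1}$.

Let $\alpha\in\pi^s_{k-1}$ be the stable class of $J(\tau)$. Let $e_{\mathbb C}\colon\pi^s_{k-1}\to\mathbb Q/\mathbb Z$ be the complex $e$-invariant [Ad].

**Proposition 6.1.** Suppose that $\Theta_\tau$ is null in $X^\wedge_2$. Then there are an element $a\in\pi^s_{k-1}$ and an odd integer $N$ such that
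$$\beta(a-N\alpha)\in2\beta\cdot\pi^s_{k-1}\qquad\text{and}\qquad 2e_{\mathbb C}(a)=0 .$$
If $(m,l,k)=(31,39,2)$, then moreover $e_{\mathbb C}(a)=0$.

*Proof.* **Step 1: a skeleton of $H$.** Let $c\colon M\to S^n$ collapse $X$. Closing up a path in $H$ by a straight segment in the top cell defines a map $w\colon H\to\Omega M$. It extends $\Omega X\to\Omega M$ up to homotopy, and $\Omega c\circ w$ is adjoint to $\Sigma j$. By the Blakers–Massey theorem, $w$ is $(n+m-3)$-connected.

The ring $H_*(\Omega X)$ is the tensor algebra on classes $x$ and $y$ of degrees $m-1$ and $l-1$. The Serre spectral sequence of $\Omega S^m\to\Omega M\to\Omega S^l$ is concentrated in even degrees. So $H_*(\Omega M)$ is free on the powers of $y$, both as a left and as a right $\mathbb Z[x]$-module. In positive degrees below $3m-3$, the homology of $H$ therefore has basis
$$x,\quad y,\quad x^2,\quad xy=\pm yx,\quad y^2.$$
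The $(3m-4)$-skeleton $A$ of a minimal CW model of $H$ thus has one cell in each of the positive dimensions
$$m-1<l-1<2m-2<n-2<2l-2 .$$
Let $h\colon A\to S^{2l-2}$ be the collapse onto the top cell, and write
$$A/A^{(2m-2)}=S^{n-2}\cup_\delta e^{2l-2}.$$
We claim that, stably,
$$\delta\in2\mathbb Z\beta\qquad\text{and}\qquad\beta h=t\cdot j|_A\ \text{ for some }t\in\mathbb Z. \tag{6.2}$$

Let $J_2Y\subset\Omega X$ be the second stage of the James construction. Compress $J_2Y\to\Omega X\to H$ to a cellular map $g\colon J_2Y\to A$. After collapsing $(2m-2)$-skeleta, $g$ becomes a map
$$(S^{n-2}\vee S^{n-2})\cup_{(\pm\beta,\pm\beta)}e^{2l-2}\longrightarrow S^{n-2}\cup_\delta e^{2l-2}$$
of degree $\pm1$ on each cell. So $\delta=\pm\beta\pm\beta$, which is the first claim. The displayed attaching map also shows that $\beta hg$ is stably null.

The maps $J_2Y\to\Omega X$ and $A\to H$ are $(3m-4)$-connected. Hence so is the map from the cofibre $C_g$ to $H/\Omega X\simeq S\wedge(\Omega X)_+$. The map $H/\Omega X\to S$ induced by $j$ is a homology isomorphism below degree $n+m-2$. Since $\dim C_g=2l-1<3m-4$, the map $C_g\to S$ is a homology equivalence. Thus
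$$J_2Y\xrightarrow{\ g\ }A\xrightarrow{\ j\ }S$$
is stably a cofibre sequence. As $\beta hg$ is stably null, the second claim follows.

**Step 2: the element $a$.** Let $\theta\colon A\times S^{k-1}\to S$ be $(b,s)\mapsto\tau(s)j(b)$. A null homotopy of $f\theta$ in $X^\wedge_2$ gives a map
$$\Sigma(A\times S^{k-1})\to X^\wedge_2\cup_fe^n$$
whose collapse onto $S^n$ is $\pm\Sigma\theta$. Precompose with the natural section $\Sigma^kA\to\Sigma(A\times S^{k-1})$. Since $J(\tau)$ is defined by the Hopf construction, this shows that $J(\tau)\circ\Sigma^k(j|_A)$ lifts through $c$ after $2$-completion.

Now $c_*\colon[\Sigma^kA,M]\to[\Sigma^kA,S^n]$ is a homomorphism of finitely generated abelian groups, and completion tensors it with $\mathbb Z_2$. So an odd multiple of $J(\tau)\circ\Sigma^k(j|_A)$ lifts to $M$. By (6.1), the adjoint $\Sigma^{k-1}A\to\Omega M$ of a lift compresses through $w$ to a cellular map
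$$v\colon\Sigma^{k-1}A\to A.$$
Stably $jv=N\alpha j$ with $N$ odd; we absorb signs into $N$. Multiplying by $t$ and using (6.2) gives $\beta hv=N\alpha\beta h$.

As $n+k-3<2l-2$, the map $v$ sends $\Sigma^{k-1}A^{(n-2)}$ into $A^{(n-2)}$. Hence $hv=a\circ\Sigma^{k-1}h$ for some $a\in\pi^s_{k-1}$, and
$$\beta(a-N\alpha)\circ\Sigma^{k-1}h=0 .$$
By the Puppe sequence, $\beta(a-N\alpha)$ is the composite of the $k$-fold suspended attaching map of the top cell of $A$ with a stable map $\Sigma^kA^{(n-2)}\to S^{n-1}$. Since $2m-2+k<n-1$, that stable map factors through the top cell $S^{n-2+k}$. Therefore
$$\beta(a-N\alpha)\in\delta\cdot\pi^s_{k-1}\subset2\beta\cdot\pi^s_{k-1}.$$

**Step 3: the $e$-invariant of $a$.** We adapt the Adams–Atiyah argument [AA]. The map $\Omega\pi\circ w|_A$ compresses to a cellular map $A\to J_2S^{l-1}$ of degree $\pm1$ on the top cell. Let $C$ be the mapping cone of
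$$\Sigma^{k-1}A\xrightarrow{\ v\ }A\to J_2S^{l-1}.$$
Its positive-dimensional cells have the seven distinct even dimensions
$$l-1,\quad 2l-2,\quad m-1+k,\quad l-1+k,\quad 2m-2+k,\quad n-2+k,\quad 2l-2+k.$$
Moreover $C/C^{(2l-4)}=S^{2l-2}\cup_{\pm a}e^{2l-2+k}$.

Let $x_1,x_2,\omega$ generate $H^*(C)$ in degrees $l-1$, $2l-2$ and $2l-2+k$. Restriction to $J_2S^{l-1}$ gives $x_1^2=2x_2$, for a suitable sign of $x_2$. In any mapping cone, classes pulled back from the suspended source have zero product with all reduced classes. Also $x_1x_2=x_2^2=0$ for dimension reasons.

Choose $\xi\in\widetilde K(C)$ with $\operatorname{ch}\xi=x_1+\text{higher terms}$. By the last paragraph,
$$\operatorname{ch}(\xi^2)=2x_2.$$
The direct summand $\widetilde K(C/C^{(2l-4)})$ of $\widetilde K(C)$ has a basis $\xi_2,\zeta$ with $\operatorname{ch}\xi_2=x_2+\lambda\omega$ and $\operatorname{ch}\zeta=\omega$. Here $\lambda\equiv\pm e_{\mathbb C}(a)\pmod{\mathbb Z}$. Since $\operatorname{ch}$ is injective,
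$$\xi^2=2\xi_2-2\lambda\zeta .$$
Hence $2\lambda\in\mathbb Z$. If $\xi^2$ is divisible by $2$, then $\lambda\in\mathbb Z$.

Finally let $(m,l,k)=(31,39,2)$. The cells of $C$ have dimensions $2d$, where
$$d=16,\ 19,\ 20,\ 31,\ 35,\ 38,\ 39.$$
On $\widetilde K(C)\otimes\mathbb Q$ the Adams operations satisfy
$$\psi^2=\sum_d2^d\prod_{d'\ne d}\frac{\psi^3-3^{d'}}{3^d-3^{d'}} .$$
The $2$-adic valuation of $3^s-1$ is $1$ for odd $s$, and $v_2(s)+2$ for even $s$. So the denominators of the seven products have valuations
$$11,\ 17,\ 11,\ 16,\ 17,\ 10,\ 16$$
respectively. Each is smaller than the corresponding $d$, so $\psi^2\xi$ is divisible by $2$. As $\xi^2\equiv\psi^2\xi\pmod2$, we get $\lambda\in\mathbb Z$. ∎

Below, $\eta,\nu,\sigma$ are the Hopf maps, which generate $\pi_1^s$, $\pi_3^s$ and $\pi_7^s$. We use $e_{\mathbb C}(\eta)=1/2$ and $e_{\mathbb C}(\nu)=\pm1/12$ [Ad]. We also use the classical relations
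$$\sigma\eta\ne0,\qquad 2\kappa=0,\qquad \nu^2\kappa=4\bar\kappa\neq0,$$
where $\kappa\in\pi^s_{14}$ and $\bar\kappa\in\pi^s_{20}$ (see [Ra, Appendix A3]).

### The first example

Let $e_1,\dots,e_7$ be the imaginary octonion units. For a unit vector $x\in\mathbb O^5$, the vectors $x,e_1x,\dots,e_7x$ are orthonormal. So the manifold $M$ in Theorem C(1) is a smooth $S^{31}$-bundle over $S^{39}$. Map it to the real Stiefel manifold $V_9(\mathbb R^{40})$ by
$$(x,y)\mapsto(x,e_1x,\dots,e_7x,y).$$

In degrees at most $39$, this Stiefel manifold has the mod $2$ cohomology and Steenrod operations of $\mathbb RP^{39}/\mathbb RP^{30}$. Its generators therefore satisfy
$$Sq^8x_{31}=\binom{31}{8}x_{39}=x_{39}.$$
The class $x_{31}$ restricts nontrivially to the fibre $S^{31}$, and $x_{39}$ is pulled back from $S^{39}$. So $Sq^8$ is nonzero on $H^{31}(M;\mathbb F_2)$, and $\beta$ is an odd multiple of $\sigma$.

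Take $k=2$ and $\tau$ nontrivial, so that $\alpha=\eta$. Condition (6.1) holds. If $\Theta_\tau$ were null in $X^\wedge_2$, Proposition 6.1 would give $a=0$ and then $\sigma\eta=0$, which is false. By Theorem A(2), $(*)$ fails at $2$.

### The second example

We use the theorem that the Whitehead product $[\iota_m,\nu_m]$ vanishes for $m=2^i-3$ with $i\geq3$ ([Mah]; see also [GM]). Take $m=61$, $l=79$ and $\beta=\nu\kappa\in\pi_{78}(S^{61})$. Then $[\iota_{61},\beta]=0$, so there is a map $S^{61}\times S^{78}\to S^{61}$ restricting to the identity and to $\beta$ on the two factors. Using it as a clutching function gives a homotopy fibration
$$S^{61}\to M\to S^{79}$$
with attaching class $\beta$. The total space is a Poincaré duality complex of dimension $140$.

Take $k=4$ and $\tau$ odd, so that $\alpha$ is an odd multiple of $\nu$. Condition (6.1) holds. Suppose that $\Theta_\tau$ is null in $X^\wedge_2$. In Proposition 6.1, the equation $2e_{\mathbb C}(a)=0$ forces $a$ to be a multiple of $6\nu$. Since $2\beta=0$, the proposition then gives $\nu^2\kappa=0$, which is false. By Theorem A(2), $(*)$ fails at $2$.

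### The connected sums

As in [HT, Section 5], the trivial bundle over $X$ and the Hopf bundle over $\mathbb FP^{r-1}$ glue to a principal $S^{k-1}$-bundle over $M\#\mathbb FP^r$. Its total space is $\mathcal G^\tau(M)$, where $\tau$ is scalar multiplication on $\mathbb F^r$, deformed into $SO(n-1)$. The fibre inclusion factors through $S$, so it is null. Hence
$$\Omega(M\#\mathbb FP^r)\simeq S^{k-1}\times\Omega\mathcal G^\tau(M).$$

Scalar multiplication is a block sum of $r$ copies of the Hopf clutching function, so $\tau$ is $r$ times a generator of $\pi_{k-1}SO(n)$. In both examples $r=35$ is odd. The last assertion of Theorem A(2) now shows that $(**)$ fails at $2$. ∎
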